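# Controlling a Fraction of a Population

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a population game, a controller sends one letter at a time to $m$ copies of a nondeterministic finite automaton, and an opponent resolves the choices of each copy. Bertrand, Dewaskar, Genest and Gimbert showed that it is EXPTIME-complete to decide whether the controller can bring all agents to a target, for every $m$. We settle the quantitative version of this problem. Every automaton has a *controllable fraction* $\kappa$, the largest proportion of agents that can be brought to the target in populations of every size. We prove that the controllable fractions are exactly the upper semicomputable reals in $[0,1]$. Moreover, for every $\varepsilon\in(0,1/2)$, no algorithm separates $\kappa\ge 1-\varepsilon$ from $\kappa\le\varepsilon$. It follows that every quota on the number of controlled agents gives a problem that is in PTIME, EXPTIME-complete, or undecidable.

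We also study controllers that see only an aggregate measurement. Controlling all agents remains decidable when the measured counts are capped. It becomes undecidable with a single exact count, both for adversarial and for random agents.

## 1 Introduction

Some systems consist of many identical components that can only be addressed together. A standard example is a culture of yeast cells, whose medium can be changed only for all cells at once. Bertrand, Dewaskar, Genest and Gimbert [3] model this situation as a game. Each of $m$ agents is a copy of one nondeterministic finite automaton (NFA). Controller chooses letters, and her opponent, Agents, chooses a transition for each agent. They proved that one can decide in exponential time whether Controller can gather all agents in a target state for every $m$.

This model contains two idealisations. Controller must bring every agent to the target, whereas an experimenter would be content with most of them. She also sees the state of every agent, whereas an experimenter may see only the total fluorescence of the culture.

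There was reason to hope that these idealisations could be removed. The authors of [3] suggest that finite populations may escape the undecidability results that hold for probabilistic automata, and this has been confirmed for almost-sure control of random agents [5, 10]. In this paper we determine what happens when either idealisation is dropped.

**Our results.** We show that each NFA has a well-defined controllable fraction $\kappa$. The question $\kappa=1$ is the problem solved in [3], and the question $\kappa=0$ is easy. Our main result is that between these extremes $\kappa$ is arbitrary, subject only to being computably approximable from above. In particular, some NFA has an uncomputable controllable fraction. No approximation is possible either: it is undecidable whether Controller can always control 99% of the agents or cannot control 1% of a large population.

In the proof, Controller spells out runs of a counter machine, and agents may bet that she makes an error. She can profit only from runs that are long enough to exhaust a finite population. A bet on a correct step may be slightly unfavourable, and consecutive bets overlap in time. The main difficulty is to choose stakes so that the bet on the first error pays for all the others, with a margin that survives rounding however long Controller continues.

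For partial observation we prove one positive and one negative result. The problem of [3] remains decidable if Controller sees counts of agents up to a fixed cap. It is undecidable if she sees the exact number of agents in one set of states. The latter also holds for the random populations of [5, 10].

**Related work.** Colcombet, Fijalkow and Ohlmann [5] proved that almost-sure control of a random population is decidable. Gimbert, Mascle and Totzke [10] showed that it is EXPTIME-complete. Hazard, Idir and Kuperberg [12] adapted the methods of [3] to explorable automata. These works have qualitative objectives and full observation. Quantitative objectives have been studied for continuous populations, for instance by Akshay, Genest and Vyas [1]. To our knowledge, the problems considered here had not been settled.

The value of a probabilistic automaton cannot be approximated [7, 14], and its value 1 problem is undecidable [11]. Our theorem does not follow by simulating such automata. For them it is a *high* value that has a finite witness, namely a word. Here it is a *low* value that has one, namely a population size. Hence no reduction can preserve the direction of the gap.

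Several ingredients come from earlier work. Our bets use Freivalds' comparison of two unary numbers [9], in the product form of Condon and Lipton [7]. Simulating chance by the choices of two players is classical, see [4]. The gap is amplified in the manner of Moore and Shannon [16]. Our characterisation is analogous to that of the entropies of multidimensional subshifts by Hochman and Meyerovitch [13]. In Section 5, guessing an error with bounded resources is related to [2], and our use of cost functions is inspired by [5].

## 2 The fractional control problem

### 2.1 The $m$-population game

Let $\mathcal A=(Q,\Sigma,q_0,\Delta)$ be a complete NFA with a sink state $f\ne q_0$, the *target*. In the *$m$-population game*, $m$ agents start in $q_0$. In each round Controller picks a letter, and Agents moves every agent along a transition with that label. Both players see the whole play.

Let $v(m)$ be the largest number of agents that Controller can force into $f$. The game is a finite reachability game, so $v(m)$ is computable. By determinacy, Agents has a strategy that keeps at most $v(m)$ agents in $f$ against every sequence of letters.

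> **Fractional control problem**
> **Input:** an NFA with a target, and a rational $\theta\in[0,1]$.
> **Output:** yes iff $v(m)\ge\theta m$ for every $m\ge1$.

For $\theta=1$ this is the population control problem, which is EXPTIME-complete [3, Theorem 1].

**Example 1.** Let every letter lead from $q_0$ to both $s_0$ and $s_1$. Let the letter $j\in\{0,1\}$ lead from $s_j$ to $f$, and from $s_{1-j}$ to another sink $\bot$. Agents cuts the population in two and Controller chooses a part, so $v(m)=\lceil m/2\rceil$.

### 2.2 The controllable fraction

The *controllable fraction* of $\mathcal A$ is $\kappa=\inf_{m\ge1}v(m)/m$. The problem above asks whether $\kappa\ge\theta$. A real is *upper semicomputable* if it is the limit of a computable non-increasing sequence of rationals.

**Proposition 2.** *We have $\kappa=\lim_m v(m)/m$, and $\kappa$ is upper semicomputable. If $v(1)=0$ then $v(m)=0$ for all $m$. Otherwise $\kappa\ge|Q|^{-|Q|}$.*

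*Proof.* Agents can play optimally in two subpopulations separately, so $v(m+m')\le v(m)+v(m')$. Fekete's lemma gives the limit. The rationals $\min_{m\le n}v(m)/m$ are computable and decrease to $\kappa$. Subadditivity also settles the case $v(1)=0$.

If $v(1)=1$, Controller wins the one-agent game within $|Q|$ rounds. With $m$ agents she applies this strategy to a group of agents that share a state. After each round she retains a largest subgroup that still shares a state. Each round costs a factor of at most $|Q|$. ∎

### 2.3 Main results

**Theorem 3.** *A real number in $[0,1]$ is the controllable fraction of an NFA if and only if it is upper semicomputable.*

**Theorem 4.** *Given a rational $\varepsilon\in(0,1/2)$ and a Turing machine, one can construct an NFA over two letters such that:*

- *if the machine does not halt, then $v(m)\ge(1-\varepsilon)m$ for every $m$;*
- *if the machine halts, then $v(m)\le\varepsilon m$ for all sufficiently large $m$.*

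Thus the fractional control problem is undecidable for every fixed $\theta\in(0,1)$. More generally, all quotas can be classified.

**Corollary 5.** *Fix a function $g$ with $1\le g(m)\le m$, and let $\ell=\limsup_m g(m)/m$. Deciding whether $v(m)\ge g(m)$ for all sufficiently large $m$ is in PTIME if $\ell=0$, EXPTIME-complete if $\ell=1$, and undecidable otherwise.*

*Proof.* By Proposition 2, for $\ell=0$ the condition is equivalent to $v(1)=1$, which is a reachability game on $Q$. For $\ell=1$ it is equivalent to $\kappa=1$. In the remaining case apply Theorem 4 with $\varepsilon<\min(\ell,1-\ell)$. ∎

For partial observation, Controller knows $m$, but after each round she sees only a signal.

- A *capped sensor* consists of sets $\Phi_1,\dots,\Phi_r\subseteq Q$ and an integer $b\ge1$. Its signal lists the number of agents in each $\Phi_j$, with numbers above $b$ replaced by $b$.
- A *counting sensor* consists of one set $\Phi\subseteq Q$. Its signal is the number of agents in $\Phi$.

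Against *adversarial* agents, Controller must bring all agents to $f$ in every play consistent with her strategy. *Random* agents choose their transitions uniformly and independently, and against them she must do so with probability 1.

**Theorem 6.** *Consider the problem of whether Controller can bring all agents to the target for every $m$.*

1. *With a capped sensor and adversarial agents, it is decidable.*
2. *With a counting sensor, it is undecidable, both for adversarial and for random agents.*

## 3 Dice and compositions

### 3.1 Dice automata

It is convenient to describe NFAs in probabilistic language. A *dice automaton* with $D$ faces has a finite set $P$ of states, including an initial state and two sinks $f$ and $\bot$. For each state $q$, letter $a$ and *roll* $o\in\mathbb Z_D$, it has a non-empty set $T(q,a,o)\subseteq P$ of successors.

It stands for the following NFA. A non-sink state $q$ is replaced by the pairs $(q,j)$ with $j\in\mathbb Z_D$. The letters are the pairs $(a,r)$, where $r:P\to\mathbb Z_D$ is a *shift*. On $(a,r)$, an agent in $(q,j)$ moves to any state of $T(q,a,j+r(q))$, and takes an arbitrary new index if that state is not a sink. A preliminary round lets the agents choose their first indices.

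We say that an event has *probability* $x$ if it occurs for $xD$ of the rolls. There is no actual randomness, but each player can enforce an approximation of it.

**(D1)** As $r(q)$ ranges over $\mathbb Z_D$, each agent in $q$ receives each roll exactly once. Hence Controller can make any sum of functions of the individual rolls in $q$ at most its expectation under fair dice. Alternatively, she can give one chosen agent in $q$ any roll she likes. Her choices for different states are independent.

**(D2)** Suppose Agents spreads the indices of a group of $n$ agents in the same state as evenly as possible. Then, whatever the shift, an event of probability $x$ happens to $xn$ of them, up to an error of at most $D$. Now let the group undergo any number of steps, each of which retains an agent with probability $1$ or with probability at most $1/2$. If Agents always spreads the survivors evenly, their number differs from its expectation by at most $2D$. Indeed, a step either leaves the error $e$ unchanged or replaces it by at most $e/2+D$.

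### 3.2 Composing automata

**Lemma 7.** *Every rational in $[0,1]$ is a controllable fraction. From NFAs with fractions $x$ and $y$, one can construct NFAs with fractions $xy$ and $1-(1-x)(1-y)$.*

*Proof.* For a rational $x$, roll one die that leads to $f$ with probability $x$ and to $\bot$ otherwise. Then apply (D1) and (D2).

For the compositions, make the two automata and their alphabets disjoint, and let each letter act as the identity on the other automaton. Start in the first automaton and use the target of the second. Add a letter *next* that fixes the states of the second automaton.

- For $xy$, *next* sends the first target to the second initial state, and the other states of the first automaton to a new sink.
- For $1-(1-x)(1-y)$, *next* sends the first target to the second target, and the other states of the first automaton to the second initial state.

When *next* is first played, Controller can have forced at least $xm$ agents into the first target, and Agents can have limited their number to $xm+o(m)$. If $n\le m$ agents enter the second initial state, the value of the remaining game for them lies between $yn$ and $yn+o(m)$. Both formulas follow. ∎

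## 4 The betting game

Theorems 3 and 4 both rest on the following construction.

**Proposition 8.** *Given a program that enumerates rationals $r_1\le r_2\le\cdots$ in $[2^{-15},2^{-14}]$ with limit $\rho$, one can construct an NFA whose controllable fraction is $1/(2+\rho)$.*

### 4.1 Counter machines and attempts

We use deterministic machines with four counters and a given initial vector $c_0\in\mathbb N^4$. Each non-halting control state has either one transition labelled $\mathrm{inc}_l$ or $\mathrm{skip}$, or two transitions labelled $\mathrm{zero}_l$ and $\mathrm{dec}_l$ for the same counter $l$. We write $c_i$ for the vector after $i$ steps, and $|c|$ for the sum of the entries of $c$.

A *block* is a word $\vdash\tau\,z_1z_2z_3z_4\dashv$, where $\tau$ is a transition. The word $z_l$ is a power of a letter $a_l$, followed by one letter $a_l^+$ if $\tau$ is labelled $\mathrm{inc}_l$, and by one letter $a_l^-$ if it is labelled $\mathrm{dec}_l$. It is empty if $\tau$ is labelled $\mathrm{zero}_l$.

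For a block $B$, let $\mathrm{pre}(B)(l)$ count the letters $a_l$ and $a_l^-$, and let $\mathrm{post}(B)(l)$ count the letters $a_l$ and $a_l^+$. The sums $|\mathrm{pre}(B)|$ and $|\mathrm{post}(B)|$ differ by at most one.

An *attempt* is a word $\triangleright B_1\cdots B_t\,\triangleleft$ with $t\ge1$, in which $\mathrm{pre}(B_1)=c_0$ and the transitions form a path from the initial control state. Attempts form a regular language. There is an *error at $i$* if $\mathrm{post}(B_i)\ne\mathrm{pre}(B_{i+1})$. If there is no error before $i$, then $B_1,\dots,B_i$ describe the first $i$ steps of the machine, and we call these blocks *true*. An attempt without error is also called true.

Define the *bonus* of a vector by $\beta(c)=2^{c(1)}3^{-c(2)}$.

**Lemma 9.** *From the program of Proposition 8, one can construct a non-halting machine such that:*

1. *$\beta(c_i)\le\rho$ for all $i$;*
2. *for every $\delta\in(0,\rho)$ there is $K$ with $\sum_{i=1}^K2^i(\beta(c_i)-\delta)>0$.*

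*Proof.* Take $c_0=(0,10,0,0)$, so that $\beta(c_0)<2^{-15}$. Counters 3 and 4 can simulate any program [15], including one that orders increments of counters 1 and 2.

In stage $n$, the program searches for integers $u$ and $u'$, at least the current values of counters 1 and 2 respectively, such that
$$(1-1/n)\,r_n\le2^u3^{-u'}\le r_n .$$
They exist because $\log2/\log3$ is irrational. The machine raises counter 2 to $u'$, then raises counter 1 to $u$, and then performs $n$ skips. This order of operations gives item 1.

For item 2, choose $\eta>0$ with $\delta+\eta<\rho$. Let $K$ be the last step of stage $n$. For large $n$, the last $n$ bonuses are at least $\delta+\eta$. The sum is then at least $2^K\eta-2^{K-n+1}\delta$, which is positive for large $n$. ∎

### 4.2 The automaton

We build a dice automaton with $D=48$. All agents outside the sinks check with a deterministic automaton that Controller is spelling a sequence of attempts. On an illegal letter they all move to $\bot$. We leave this component implicit.

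Agents start in the *pool* and move as follows.

- On $\triangleright$, an agent in the pool becomes a *guard* with probability $1/2$, a *victim* with probability $1/6$, and *idle* with probability $1/3$.
- On each letter strictly between $\triangleright$ and $\triangleleft$, a guard or victim keeps its role with probability $1/2$, and otherwise becomes idle.
- On $\vdash$, an idle agent may stay idle or start a *bet*. This is the only nondeterministic choice of the dice automaton.
- On $\triangleleft$, guards move to $\bot$ and victims move to $f$. All other agents outside the sinks return to the pool, and unfinished bets are cancelled.

An agent that starts a bet in block $B_i$ draws a *track* on the next letter. It then has to survive each letter counted in $\mathrm{post}(B_i)$, and each letter counted in $\mathrm{pre}(B_{i+1})$. An agent that does not survive becomes idle. The survivors move to a sink on the last letter of $B_{i+1}$. The table gives the survival probabilities for a letter of counter $l$.

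| Track | Drawn with probability | Survival in $B_i$ | Survival in $B_{i+1}$ | Sink |
|---|---|---|---|---|
| main | $1/3$ | $1/2$ | $1/2$ | $f$ |
| bonus | $1/3$ | $1$ if $l=1$; $1/6$ if $l=2$; else $1/2$ | $1/2$ | $\bot$ |
| $S\subseteq\{1,2,3,4\}$ | $1/48$ each | $1/4$ if $l\in S$; else $1$ | $1$ if $l\in S$; else $1/4$ | $\bot$ |

Put $c=\mathrm{post}(B_i)$ and $d=\mathrm{pre}(B_{i+1})$, and let
$$N=2^{-|c|-|d|},\qquad H=\prod_{l=1}^4\frac{4^{-c(l)}+4^{-d(l)}}2 .$$
Under fair dice, the bet leads to $f$ with probability $N/3$, and to $\bot$ with probability $(H+\beta(c)N)/3$.

The *$\delta$-score* counts $+1$ for each agent entering $\bot$, and $-(1+\delta)$ for each agent entering $f$. The expected $\delta$-score of the bet is $g_\delta(c,d)/3$, where
$$g_\delta(c,d)=H+(\beta(c)-1-\delta)N .$$

**Lemma 10.** *Let $0\le\delta\le2^{-14}$.*

1. *$g_\delta(c,c)=(\beta(c)-\delta)\,4^{-|c|}$.*
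2. *If $c\ne d$, then $g_\delta(c,d)\ge\max(4^{-|c|},4^{-|d|})/160$.*

*In both cases, $g_\delta(c,d)\ge-\delta\,4^{-|c|}$.*

*Proof.* We have $H/N=\prod_l(2^{d(l)-c(l)}+2^{c(l)-d(l)})/2$. This equals $1$ if $c=d$, which gives item 1. Otherwise it is at least $5/4$, and so
$$g_\delta(c,d)\ge H\bigl(1-\tfrac45(1+\delta)\bigr)\ge H/10 .$$
Expanding the product that defines $H$ gives $H\ge\max(4^{-|c|},4^{-|d|})/16$. ∎

### 4.3 A strategy for Controller

**Lemma 11.** *For every $m$, we have $v(m)\ge m/(2+\rho)$.*

*Proof.* Controller repeats a true attempt with more than $\log_2m$ letters between $\triangleright$ and $\triangleleft$. We show that, if the pool is non-empty, she can send an agent to $f$ during the attempt while keeping its $\rho$-score at most $0$. By (D1), she can treat the different states separately.

On $\triangleright$ she makes one agent a victim, and she keeps it a victim until $\triangleleft$. This agent reaches $f$. On each intermediate letter she makes at least half of the guards idle, so no guard is left at $\triangleleft$.

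Give each betting agent a *potential*, namely the expected $\rho$-score of the rest of its bet under fair dice. The potential is $0$ if the bet is going to be cancelled. It depends only on the state of the agent and the position in the attempt, because a bet involves no choice once it has started. By Lemmas 9(1) and 10(1), a new bet has potential at most $0$.

By (D1), Controller can choose shifts so that the score already obtained from bets, plus the sum of the potentials, never increases. This quantity starts at $0$, and all potentials vanish at the end. So the bets contribute at most $0$ to the score.

After at most $m$ attempts, all agents are in sinks. If $F$ of them are in $f$, then $m-F\le(1+\rho)F$, as required. ∎

### 4.4 A strategy for Agents

**Lemma 12.** *For all $\delta\in(0,\rho)$ and $\varepsilon>0$ there is $p_0$ such that $v(m)\le m/(2+\delta)+\varepsilon m+p_0$ for every $m$.*

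*Proof.* Take $K$ from Lemma 9(2), and let $G>0$ be the sum that appears there. Let $L$ be the total length of the first $K$ true blocks. Choose $\omega>0$ such that
$$\sum_{i=1}^K\omega\,2^i4^{|c_i|}\le\min(\varepsilon,1/4)\qquad\text{and}\qquad\omega\,2^K\le2^{-L}.$$

**The strategy.** Consider an attempt that starts with $p$ agents in the pool. At the beginning of block $i\le K$, provided that $B_1,\dots,B_{i-1}$ are true, Agents starts bets with
$$n_i=\lfloor\omega p\,2^i4^{|c_i|}\rfloor$$
idle agents. We call this *bet $i$*. He starts no other bets, and he spreads indices evenly within every group. At least $p/3-D$ agents become idle on $\triangleright$, so for large $p$ there are enough of them.

**The ideal score.** Suppose that the attempt is completed, with $t$ blocks. Its *ideal score* is its expected $\delta$-score under fair dice, computed without rounding down the $n_i$.

If there are $\ell$ letters between $\triangleright$ and $\triangleleft$, then guards and victims contribute
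$$p\,2^{-\ell}\Bigl(\frac12-\frac{1+\delta}6\Bigr)\ge\frac{p\,2^{-\ell}}6>0 .$$
A bet $j$ on two true blocks contributes
$$\frac{\omega p}3\,2^j(\beta(c_j)-\delta)\ge-\frac{\omega p}3\,2^j\delta .$$
We distinguish three cases.

*Case 1: the first error is at some $i\le K$.* Let $d=\mathrm{pre}(B_{i+1})$ and $\mu=\max(1,4^{|c_i|-|d|})$. The bets before $i$ contribute at least $-\frac{\omega p}3\,2^i\delta$ in total. By Lemma 10(2), bet $i$ contributes at least $\frac{\omega p}3\,2^i\mu/160$.

Bet $i+1$ may have been started before the error became visible. If it is completed, its first vector is $d'=\mathrm{post}(B_{i+1})$. Since $|d'|\ge|d|-1$ and $|c_{i+1}|\le|c_i|+1$, Lemma 10 shows that it contributes at least
$$-\frac{\omega p}3\,2^{i+1}4^{|c_{i+1}|-|d'|}\,\delta\ \ge\ -\frac{\omega p}3\,2^i\cdot32\mu\delta .$$
No later bet is started. Since $\delta\le2^{-14}$, the ideal score is at least
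$$\frac{\omega p}3\,2^i\mu\Bigl(\frac1{160}-33\delta\Bigr)\ge\frac{\omega p}{400}.$$

*Case 2: $t>K$ and there is no error at any $i\le K$.* All $K$ bets are on true blocks, and the ideal score is at least $\omega pG/3$.

*Case 3: $t\le K$ and there is no error.* Here $\ell\le L$, and the bets contribute at least $-\frac{\omega p}3\,2^K\delta$. The ideal score is at least $p\,2^{-L}(1/6-\delta/3)\ge p\,2^{-L}/7$.

Thus there is $\gamma>0$ such that every completed attempt has ideal score at least $\gamma p$.

**The actual score.** At most $18K+2$ groups contribute to the score: one for each track of each bet, the guards, and the victims. Every probability involved is $1$ or at most $1/2$. By (D2), the final size of each group is within $2D$ of its expectation, however long the blocks are. Rounding down the $n_i$ changes the score by a bounded amount.

The actual score is therefore at least $\gamma p-C$, where $C$ depends neither on $p$ nor on the attempt. Choose $p_0$ so that for $p\ge p_0$ the strategy is feasible and $\gamma p\ge C$.

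**Conclusion.** As long as attempts start with at least $p_0$ agents, the total $\delta$-score is non-negative after each of them. At these moments at most $m/(2+\delta)$ agents are in $f$. During an unfinished attempt only betting agents reach $f$, and there are at most $\varepsilon m$ of them. Once the pool has fewer than $p_0$ agents, fewer than $p_0$ further agents can reach $f$. Finally, an illegal letter sends no agent to $f$. ∎

Proposition 8 follows from Lemmas 11 and 12 by letting $m\to\infty$, and then $\delta\to\rho$ and $\varepsilon\to0$.

### 4.5 Proofs of Theorems 3 and 4

Put $x_0=1/(2+2^{-14})$ and $x_1=1/(2+2^{-15})$, so that $x_0<x_1$.

*Proof of Theorem 3.* Necessity is part of Proposition 2. If $y\in[x_0,x_1]$ is upper semicomputable, then $\rho=1/y-2$ is the limit of a computable non-decreasing sequence of rationals in $[2^{-15},2^{-14}]$. By Proposition 8, $y$ is a controllable fraction.

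Now let $x\in(0,1)$ be upper semicomputable. If $x<x_1$, there is a rational $q\in(0,1]$ such that $x=qy$ with $y\in[x_0,x_1]$. If $x\ge x_1$, there is a rational $q\in(0,1]$ such that $1-x=q(1-y)$ with $y\in[x_0,x_1]$. In both cases $y$ is upper semicomputable, and Lemma 7 realises $x$. That lemma also covers $0$ and $1$. ∎

*Proof of Theorem 4.* Let $r_n=2^{-14}$ if the Turing machine halts within $n$ steps, and $r_n=2^{-15}$ otherwise. Proposition 8 gives an NFA with fraction $x_0$ if the machine halts, and $x_1$ if it does not.

Lemma 7 lets us apply the map $h(x)=1-(1-x^s)^n$ to this fraction. Take $n=\lceil x_1^{-s}\ln(1/\varepsilon)\rceil$. Then
$$h(x_1)\ge1-\varepsilon\qquad\text{and}\qquad h(x_0)\le nx_0^s\le(1+\ln(1/\varepsilon))\,(x_0/x_1)^s .$$
The last bound is below $\varepsilon$ for large $s$. Proposition 2 now gives both claims.

To obtain two letters, encode the alphabet by binary words of a fixed length, treating unused words as copies of some letter. Agents outside $f$ store the bits and take their transition on the last one. This does not change $v$. ∎

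## 5 Control through a sensor

### 5.1 Capped sensors

A *cost-MSO* formula is a monadic second-order formula that may use predicates $|X|\le n$ positively, for a single parameter $n$. It maps a structure to the least $n$ that satisfies it, or to $\infty$. We use the theorem of Colcombet and Löding [6]: it is decidable whether such a function is bounded over finite trees.

*Proof of Theorem 6(1).* Call a finite history of letters and signals *$m$-alive* if it is produced by a play of $m$ agents at whose end some agent is outside $f$. Consider the perfect-information game in which Controller plays letters, her opponent answers with signals, and he must keep the history $m$-alive forever. Since $f$ is a sink, König's lemma shows that a strategy of Controller wins this game iff it wins the game with the sensor.

We may assume that $b=1$. Indeed, if the opponent wins for cap $b$, he wins for cap $1$ by forgetting information. If he wins for cap $1$ with $m$ agents, he wins for cap $b$ with $bm$ agents, by replacing every agent with $b$ copies. For $b=1$, an $m$-alive history is also $(m+1)$-alive.

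For a finite prefix-closed tree $T\subseteq\Sigma^*$, let $\varphi(T)$ be the least $m$ for which $T$ has a labelling by signals that makes all branches $m$-alive. By König's lemma, Controller loses for some $m$ iff $\varphi$ is bounded.

A history is $m$-alive iff there are *transfer graphs* $G_1,\dots,G_t\subseteq Q\times Q$ with the following properties.

- Each $G_i$ consists of transitions on the $i$-th letter. Its domain is the image of $G_{i-1}$, or $\{q_0\}$ if $i=1$.
- The images of the $G_i$ produce the given signals, and the last image is not $\{f\}$.
- The edges of the layered graph $G_1\cdots G_t$ can be covered by $m$ paths.

By Dilworth's theorem [8], the last property says that every set of edges, no two of which lie on a common path, has size at most $m$.

A set of edges along a branch is encoded by $|Q|^2$ sets of nodes, and paths are definable in monadic second-order logic. Require each of these $|Q|^2$ sets to have size at most $n$. We obtain a cost-MSO formula that defines $\varphi$ up to a factor $|Q|^2$. Its boundedness is decidable by [6]. ∎

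### 5.2 Counting sensors

We reduce from the halting problem for counter machines, using the attempts of Section 4.1. Each block now also announces, together with its transition, whether it is the last block. As before, illegal letters lead to $\bot$.

Every letter of an attempt other than $\triangleleft$ is followed by three auxiliary letters, called the $+$, $-$ and $\circ$ *slots*. The letter $\triangleleft$ is followed by two *closing* slots, $+$ and $-$. An agent is *lit* if it is in $\Phi$, and *dark* otherwise. The signal just after $\triangleright$ is the *census*. Agents are dark outside the census and the slots.

On $\triangleright$, each agent in the pool takes one of four roles.

- A *beacon* is lit at the census and in every slot.
- A *clock* behaves like a beacon, except that it is dark in every $\circ$ slot. We say that it leaves *holes* there.
- A *probe* behaves like a beacon, except for the following holes. It leaves a hole in the $+$ slot after $\triangleright$. Once in the attempt, it may select a non-last block $B_i$, a counter $l$, and one of the two sets of letters counted by $\mathrm{post}(B_i)(l)$ and $\mathrm{pre}(B_{i+1})(l)$. It then leaves a $+$ hole after every letter of the selected set, and may leave a $-$ hole after any letter of the other set.
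- A *sleeper* is dark. In any non-closing slot it may light up and become a *helper*. A helper that woke in a $\circ$ slot stays dark afterwards. A helper that woke in a $+$ or $-$ slot lights up exactly once more, in a later slot of the opposite sign, and at the latest in the closing one.

All these behaviours are finite-state. Clocks, probes and helpers are *deviant*. An attempt is *quiet* if the signal in every slot equals the census. An attempt without deviant agents is quiet.

**Lemma 13.**

1. *If a true attempt with more than $m$ slots of type $\circ$ is quiet in a population of at most $m$ agents, then no agent is deviant.*
2. *If the machine halts, there is $m_0$ with the following property. For every attempt and every $m\ge m_0$, the signals produced by one beacon and $m-1$ sleepers are also produced by a play of $m$ agents with a deviant agent.*

*Proof.* (1) In a quiet attempt, each slot has as many holes as lit helpers. A clock would require more than $m$ different helpers, so there is no clock. Helpers light as many $+$ slots as $-$ slots, whereas on a true attempt each probe leaves more $+$ holes than $-$ holes. So there is no probe. Hence there are no holes, and therefore no helpers.

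(2) True attempts have bounded length. For them, replace the beacon by a clock, and fill each hole with a helper.

Otherwise, let the first error be at $i$, in counter $l$. Let $k$ be the smaller of $\mathrm{post}(B_i)(l)$ and $\mathrm{pre}(B_{i+1})(l)$. It is bounded independently of the attempt, because $B_i$ is true. Replace the beacon by a probe that selects the smaller set. This probe leaves $k+1$ holes of sign $+$, and it can leave exactly $k+1$ holes of sign $-$. Pair these holes, and fill each pair with one helper. ∎

*Proof of Theorem 6(2).* After the closing slots, Controller must play *abort* or *commit*. We define these letters separately for the two models. In each model we show that she wins for all $m$ iff the machine does not halt.

*Adversarial agents.* Abort sends deviant agents to $f$ and the other active agents to the pool. Commit sends deviant agents to $\bot$ and the other active agents to $f$.

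If the machine does not halt, Controller repeats a true attempt that is long enough for Lemma 13(1). If it is quiet, she commits and wins. Otherwise she aborts, which sends at least one agent to $f$.

If the machine halts, let $m\ge m_0$, and consider the play with one beacon and $m-1$ sleepers in every attempt. If Controller never commits, no agent reaches $f$. If she commits, Lemma 13(2) gives a play with the same signals in which an agent reaches $\bot$.

*Random agents.* Abort sends all active agents to the pool. Commit sends deviant agents to $\bot$, sleepers to the pool, and each beacon to one of two states $s_0$ and $s_1$, of which only $s_1$ is lit. Controller must then play a letter $j\in\{0,1\}$, which sends $s_j$ to $f$ and $s_{1-j}$ to $\bot$.

If the machine does not halt, she repeats a long true attempt, aborting each time, until it is quiet with census $1$. While the pool is non-empty, this happens almost surely. By Lemma 13(1) there is then one beacon and no deviant agent. She commits, reads the position of that agent from the signal, and sends it to $f$. She repeats this $m$ times.

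Suppose that the machine halts and that she wins almost surely with $m\ge m_0$ agents. Some finite play of positive probability ends with the first commit at which a beacon is present. All $m$ agents take part in that attempt. None is deviant, since it would reach $\bot$. There is only one beacon, since two beacons could split between $s_0$ and $s_1$.

By Lemma 13(2), another play of positive probability has the same signals and contains a deviant agent. Controller commits in that play with positive probability as well, and an agent reaches $\bot$. This is a contradiction. ∎

## 6 Discussion

The problem solved in [3] is an endpoint of a scale of quantitative problems, and the two endpoints are the only decidable points of that scale. The contrast extends to cut-offs. For $\theta=1$, a negative instance is witnessed by a doubly exponential population [3]. For any fixed $\theta\in(0,1)$, Theorem 4 implies that no computable function bounds the size of the least witness.

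Finiteness of the population is essential to our construction. If the population of Section 4 were an infinitely divisible mass, the guards would never run out. Agents could then ignore the bets and hold Controller to a fraction $1/4$, whereas $\kappa$ is close to $1/2$. For adversarial agents, large finite populations therefore need not approximate continuous ones, and they have an undecidability of their own.

Two questions on sensors remain open. We have not determined the complexity of the adversarial problem with capped sensors. We also do not know whether capped sensors give a decidable problem for random agents.
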